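\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}

\begin{document}

\title[Moment relaxations for stationary averages]{Moment relaxations for stationary averages need not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{90C22, 44A60, 60J60, 60J27, 92C42}
\keywords{Stationary distributions; moment equations; semidefinite relaxations; reaction networks}

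\begin{abstract}
Stationary averages of a diffusion with polynomial coefficients, or of a mass-action reaction network, can be bounded by a hierarchy of semidefinite programs built from the moment equations. Do the bounds converge when the stationary law is unique and has light tails?

We show that the answer is {\it no}. Our counterexamples are the adaptive Langevin thermostat for a free particle, two kinds of uniformly elliptic planar diffusions, and a bimolecular network with three species. The stationary law of each of these diffusions is the standard Gaussian. In every example, neither the lower nor the upper bounds converge to the average of a polynomial, unless the linear equations alone determine that average. No stronger positivity constraint can help, because the gap is caused by probability measures that satisfy {\it all} the moment equations. We also show that the bounds do converge for elliptic diffusions on the line, and that a high-degree perturbation of the objective restores convergence in every dimension.
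\end{abstract}

\maketitle

\section{Introduction}

Consider a diffusion on $E=\R^n$ with polynomial coefficients, or a mass-action reaction network on $E=\N^n$. Its generator $\A$ maps polynomials to polynomials. A stationary law $\pi$ with finite moments satisfies the {\it moment equations}
\begin{equation}\label{momeq}
\int \A f\,d\pi=0,\qquad f\in\R[x].
\end{equation}
These are linear relations among the moments of $\pi$. For a nonlinear model they do not close, since each moment is tied to moments of higher order.

One can nevertheless keep finitely many of them, require the moment matrices to be positive semidefinite, and optimize the average of a given polynomial $g$. This yields monotone sequences of bounds
\[\ell_r(g)\le\int g\,d\pi\le u_r(g).\]
For diffusions, the method was developed by Kuntz, Ottobre, Stan and Barahona \cite{kosb}, and in dual form by Fantuzzi, Goluskin, Huang and Chernyshenko \cite{fghc}. For reaction networks see Ghusinga et al.\ \cite{ghusinga}, Dowdy and Barton \cite{dowdy}, and Kuntz, Thomas, Stan and Barahona \cite{ktsb}.

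On a {\it compact} state space, bounds of this type converge to the extreme stationary averages; see Tobasco, Goluskin and Doering \cite{tgd} and Korda, Henrion and Mezi\'c \cite{khm}. On $\R^n$ and $\N^n$, fast convergence is often observed numerically, but the papers above give no general guarantee. There are two evident obstructions: the stationary law may not be unique, and its moments may be infinite. To our knowledge, it has remained open whether the bounds converge when the stationary law is unique and has light tails.

{\bf Contribution.} We answer this question in the negative, for both classes of processes. The simplest counterexample is
\begin{equation}\label{thermo}
dp=-(1+\xi)p\,dt+\sqrt2\,dW,\qquad d\xi=(p^2-1)\,dt,
\end{equation}
the adaptive Langevin thermostat of Jones and Leimkuhler \cite{jones} for a free particle. Its only stationary law is the standard Gaussian, and yet $u_r(\xi^2)=+\infty$ for every $r$. More is true. Unless $g=\gamma+\A f$ for some constant $\gamma$ and polynomial $f$,
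\begin{equation}\label{gap}
\lim_{r\to\infty}\ell_r(g)<\int g\,d\pi<\lim_{r\to\infty}u_r(g).
\end{equation}
Thus positivity never closes a gap that the linear equations leave open.

Ellipticity and reversibility do not prevent this. For each $N\geq2$ we give two uniformly elliptic planar diffusions, one with additive noise and one with symmetric generator, that converge exponentially fast to the standard Gaussian. For both, the relaxations give nothing beyond $\inf g\le\int g\,d\pi\le\sup g$ whenever $\deg g<2N$. In fact, the solutions of \eqref{momeq} are dense in total variation among {\it all} probability measures. The dimension two is minimal for such examples.

We also obtain \eqref{gap} for an exponentially ergodic network with three species, in which every complex has at most two molecules. There, no relaxation gives a finite upper bound on the mean number of molecules.

Finally, adding a small truncated $\cosh$ series to the objective forces the optimal moment vectors to converge to those of $\pi$, in all these examples and in general.

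{\bf Methodology.} The negative results are obtained in two steps.

1. We show that polynomials $\A f$ with a prescribed {\it one-sided} growth bound have bounded degree. This is a strong form of the absence of polynomial Lyapunov functions. Stable polynomial vector fields with no polynomial Lyapunov function were found by Ahmadi, Krstic and Parrilo \cite{akp} and by Ahmadi and El Khadir \cite{aek}. As in \cite{aek}, our elliptic examples use a fast motion along the level curves of a nonpolynomial function.

2. We deduce that a measure solving finitely many moment equations can be corrected so as to solve all of them, by adding very small masses very far away. For signed measures, the freedom to prescribe all moments is classical; see Boas \cite{boas}. Step 1 allows us to use positive masses only.

Section \ref{notation} fixes the setting, and \S\ref{prelim} states two general tools. The main results appear in \S\ref{main} and are proved in \S\ref{proofs}. The Appendix lists the known theorems that we use.

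\section{Notation and definitions}\label{notation}

Let $\N=\{0,1,2,\dots\}$, and let $\R[x]_d$ be the space of real polynomials of degree at most $d$ in $x=(x_1,\dots,x_n)$. We write $f_k$ for the homogeneous component of $f$ of degree $k$. The highest nonzero component is the {\it leading form} of $f$. The letter $C$ denotes constants that may change from line to line.

We consider two kinds of Markov processes $(X_t)$. A {\it diffusion} solves $dX=\beta(X)dt+\sigma(X)dW$ on $E=\R^n$, with polynomial $\beta$ and $\sigma$. Its generator is
\[\A f={\rm tr}(\alpha\nabla^2f)+\beta\cdot\nabla f,\qquad \alpha=\tfrac12\sigma\sigma^T.\]
A {\it reaction network} is a continuous-time chain on $E=\N^n$ with generator
\[\A f(x)=\sum_j\lambda_j(x)\,\big(f(x+z_j)-f(x)\big).\]
Here the sum is finite, $z_j\in\mathbb Z^n$, and the $\lambda_j$ are the polynomial rates of mass-action kinetics.

\begin{ass}\label{A}
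The process is nonexplosive and has exactly one stationary law $\pi$. The support of $\pi$ is $E$, and $\int e^{\rho|x|}d\pi<\infty$ for some $\rho>0$.
\end{ass}

Under this assumption, $\pi$ is determined by its moments, and \eqref{momeq} follows by truncation and dominated convergence.

Put $w(x)=1+|x|$. For a signed measure $\mu$ on $E$ write $\mu(f)=\int f\,d\mu$ and $\Vert\mu\Vert_m=\int w^m\,d|\mu|$. Let $\cP$ be the cone of positive measures on $E$ with $\Vert\mu\Vert_m<\infty$ for all $m\in\N$. Define
\[\cR:=\{\A f: f\in\R[x]\},\qquad
\M:=\{\mu\in\cP:\ \mu(1)=1,\ \mu(h)=0\ \ \forall h\in\cR\}.\]
So $\M$ is the set of probability measures that solve all the moment equations.

If $E=\R^n$, let $Q_r$ be the cone of sums of squares in $\R[x]_{2r}$. If $E=\N^n$, let $Q_r$ consist of the polynomials
\[s_0+\sum_{i=1}^n s_i\,x_i+\sum_{i=1}^n\sum_{j=0}^r s_{ij}\,(x_i-j)(x_i-j-1),\]
where $s_0,s_i,s_{ij}$ are sums of squares and each term has degree at most $2r$. Fix $d_0\in\N$ with $\deg\A f\le\deg f+d_0$ for all $f$. The feasible set $\F_r$ of the {\it relaxation of order $r$} consists of the linear functionals $L$ on $\R[x]_{2r}$ such that
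\[L(1)=1,\qquad L\geq0\ \mbox{ on }Q_r,\qquad L(\A f)=0\ \mbox{ for }f\in\R[x]_{2r-d_0}.\]
For $g\in\R[x]_{2r}$, the bounds $\ell_r(g):=\inf_{L\in\F_r}L(g)$ and $u_r(g):=\sup_{L\in\F_r}L(g)$ are values of semidefinite programs. Every $\mu\in\M$ is feasible at every order. Hence
\begin{equation}\label{chain}
\ell_r(g)\le\inf_{\mu\in\M}\mu(g)\le\pi(g)\le\sup_{\mu\in\M}\mu(g)\le u_r(g).
\end{equation}
This remains true if $Q_r$ is replaced by any cone of polynomials that are nonnegative on $E$.

If $g\in\R+\cR$, all five numbers in \eqref{chain} agree for large $r$, by linear algebra alone.

\begin{definition}
The hierarchy {\it fails completely} if
\[\inf_{\mu\in\M}\mu(g)<\pi(g)<\sup_{\mu\in\M}\mu(g)\qquad\mbox{for every polynomial }g\notin\R+\cR.\]
\end{definition}

By \eqref{chain}, complete failure implies \eqref{gap}.

\section{Preliminaries}\label{prelim}

We begin with two elementary observations.

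\begin{prop}\label{sign}
{\rm (a)} Under Assumption \ref{A}, every nonzero $h\in\cR$ takes both signs on $E$.

{\rm (b)} Let $h$ be a polynomial with $h\le Cw^m$ on $E$ and $\deg h>m$. Then its leading form is nonpositive on $\R^n$ if $E=\R^n$, and on $\R^n_+$ if $E=\N^n$.
\end{prop}

\begin{proof}
(a) We have $\pi(h)=0$, the support of $\pi$ is $E$, and a nonzero polynomial does not vanish identically on $E$.

(b) For $x\in E$, divide the inequality at $tx$ by $t^{\deg h}$ and let $t\to\infty$ through the integers. The claim follows by homogeneity and continuity.
\end{proof}

For $m\in\N$, let
\begin{equation}\label{Km}
K_m:={\rm span}\,\{h\in\cR:\ \sup_E\,h/w^m<\infty\}.
\end{equation}
The bound in \eqref{Km} is one-sided. The spaces $K_m$ increase with $m$, and their union is $\cR$. The next result says that, if they are finite-dimensional, the equations outside $K_m$ carry no further information about moments of order at most $m$.

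\begin{theorem}\label{ext}
Let Assumption \ref{A} hold, and suppose that every $K_m$ is finite-dimensional.

{\rm (i)} Let $\mu\in\cP$ be a probability measure that vanishes on $K_m$. Then for every $\eta>0$ there is $\mu'\in\M$ with $\Vert\mu'-\mu\Vert_m<\eta$.

{\rm (ii)} The hierarchy fails completely.

{\rm (iii)} For every polynomial $g$, with the convention $\inf\emptyset=+\infty$,
\[\sup_{\mu\in\M}\mu(g)=\inf\{\gamma\in\R:\ g+\A f\le\gamma\mbox{ on $E$ for some }f\in\R[x]\}.\]
\end{theorem}

The proof is in \S\ref{pfext}. In the opposite direction, a growth bound on the moments is enough for convergence.

\begin{lemma}\label{conv}
Let Assumption \ref{A} hold, and let $L_r\in\F_r$ for all large $r$. Suppose that there are constants $M,R$ such that
\[\limsup_{r\to\infty}L_r(x_i^{2k})\le M\,(2k)!\,R^{2k}\qquad\mbox{for all $i$ and $k$.}\]
Then $L_r(g)\to\pi(g)$ for every polynomial $g$.
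\end{lemma}

The proof is in \S\ref{pfconv}.

\section{Main results}\label{main}

We start with the thermostat.

\begin{theorem}\label{th1}
The diffusion \eqref{thermo} satisfies Assumption \ref{A}, and $\pi$ is the standard Gaussian law on $\R^2$. The hierarchy fails completely, and
\[\sup_{\mu\in\M}\mu(\xi^2)=+\infty.\]
\end{theorem}

The proof is in \S\ref{pf1}.

For the elliptic examples, let $N\geq2$. Let $H_0$ be a positive definite binary form of degree $2N$ that is not constant on the unit circle, for instance $x_1^{2N}+x_2^{2N}$. Put $H=1+H_0$ and
\[v:=(\partial_2H-x_2H,\ x_1H-\partial_1H).\]
Let $W$ and $W'$ be independent Brownian motions of dimensions two and one. Consider
\begin{align}
dX&=(v(X)-X)\,dt+\sqrt2\,dW,\label{add}\\
dX&=-X\,dt+\sqrt2\,dW+\sqrt2\,v(X)\circ dW',\label{rev}
\end{align}
where $\circ$ denotes the Stratonovich integral.

\begin{theorem}\label{th2}
Each of the diffusions \eqref{add} and \eqref{rev} satisfies Assumption \ref{A} and is exponentially ergodic, and $\pi$ is the standard Gaussian law on $\R^2$. The generator of \eqref{rev} is symmetric in $L^2(\pi)$.

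For both diffusions the hierarchy fails completely. Moreover, every probability measure $\nu$ on $\R^2$ with $\Vert\nu\Vert_{2N-1}<\infty$ is a limit, in the norm $\Vert\cdot\Vert_{2N-1}$, of elements of $\M$. Consequently, if $\deg g<2N$, then at every order
\[\ell_r(g)\le\inf_{\R^2}g,\qquad u_r(g)\geq\sup_{\R^2}g.\]
\end{theorem}

The proof is in \S\ref{pf2}.

\begin{remark}
(i) For $N=2$ the drift of \eqref{add} has degree five. Every relaxation returns the interval $(-\infty,+\infty)$ for the mean of $x_1$, and $[0,+\infty)$ for the mean of $x_1^2$.

(ii) The failure is unrelated to the difference between nonnegative polynomials and sums of squares, since the elements of $\M$ are measures. Nor is it due to indeterminacy of the moment problem for $\pi$. It is the equations \eqref{momeq} that do not determine the moments.
\end{remark}

\subsection{The case of a reaction network}

Consider the following variant of the autocatalytic cycle of Togashi and Kaneko \cite{tk}:
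\begin{equation}\label{net}
\begin{gathered}
\mathsf A+\mathsf B\to2\mathsf B,\qquad \mathsf B+\mathsf C\to2\mathsf C,\qquad \mathsf C+\mathsf A\to2\mathsf A,\\
\emptyset\to \mathsf A,\qquad\emptyset\to \mathsf B,\qquad\emptyset\to \mathsf C,\qquad \mathsf C\to\emptyset.
\end{gathered}
\end{equation}
The last reaction has rate constant $\delta\geq17$, and the other six have rate constant $1$. Write $x=(a,b,c)$ for the numbers of molecules, and $\nabla_zf(x)=f(x+z)-f(x)$. The generator is
\[\A=ab\,\nabla_{e_2-e_1}+bc\,\nabla_{e_3-e_2}+ca\,\nabla_{e_1-e_3}
+\nabla_{e_1}+\nabla_{e_2}+\nabla_{e_3}+\delta c\,\nabla_{-e_3}.\]

\begin{theorem}\label{th3}
The network \eqref{net} is irreducible on $\N^3$, is exponentially ergodic, and satisfies Assumption \ref{A}. The hierarchy fails completely, and
\[\sup_{\mu\in\M}\mu(a)=\sup_{\mu\in\M}\mu(b)=+\infty.\]
\end{theorem}

The proof is in \S\ref{pf3}. The measures in $\M$ live on $\N^3$, so integrality constraints do not remove them.

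\subsection{Computational implications}

First, Theorem \ref{th2} has no analogue on the line.

\begin{prop}\label{dim1}
Consider a diffusion on $\R$ with $\alpha>0$ that satisfies Assumption \ref{A}. Then $\ell_r(g)$ and $u_r(g)$ converge to $\pi(g)$ for every polynomial $g$.
\end{prop}

\begin{proof}
The density of $\pi$ is proportional to $\alpha^{-1}\exp\int_0^x\beta/\alpha$. Since $\pi$ has an exponential moment, $\beta$ has odd degree $2q-1>\deg\alpha$ and a negative leading coefficient. Now
\[\A x^{2k}=2k\,x^{2k-2}\big((2k-1)\alpha+x\beta\big).\]
Hence there are $\kappa>0$ and $C$, independent of $k\geq1$, such that $\A x^{2k}\le-\kappa x^{2k}$ for $|x|\geq C\sqrt k$. After enlarging $C$, the polynomial
\[(Ck)^{k+q+1}-\kappa x^{2k}-\A x^{2k}\]
is nonnegative on $\R$, and is therefore a sum of squares. So $\kappa L(x^{2k})\le(Ck)^{k+q+1}$ for all $L\in\F_r$ once $r$ is large. Lemma \ref{conv} now applies to every sequence $L_r\in\F_r$.
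\end{proof}

In higher dimension, one can exclude the distant masses by penalizing them. We use Lasserre's method \cite{las1,las2} of adding to the objective a small polynomial whose degree grows with the order of the relaxation. With $\rho$ as in Assumption \ref{A}, let
\[\Theta_r(x):=\sum_{i=1}^n\sum_{k=0}^r\frac{(\rho x_i)^{2k}}{(2k)!},\qquad
\Theta_\infty(x):=\sum_{i=1}^n\cosh(\rho x_i).\]

\begin{theorem}\label{th4}
Let Assumption \ref{A} hold, let $g$ be a polynomial, and let $\epsilon>0$. Then
\[\lim_{r\to\infty}\ell_r(g+\epsilon\Theta_r)=\pi(g)+\epsilon\,\pi(\Theta_\infty).\]
If $L_r\in\F_r$ and $L_r(g+\epsilon\Theta_r)\le\ell_r(g+\epsilon\Theta_r)+1$, then $L_r(f)\to\pi(f)$ for every polynomial $f$.
\end{theorem}

\begin{proof}
Let $\deg g\le2d$, $r\geq2d$ and $L\in\F_r$. By the Cauchy--Schwarz inequality,
\[L(x_i^{2k})\le L(x_i^{4k})^{1/2}\le C\,L(\Theta_r)^{1/2},\qquad 0\le k\le d.\]
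So Lemma \ref{diag} gives $|L(g)|\le C\,L(\Theta_r)^{1/2}$, with $C$ independent of $r$ and $L$. In particular $\ell_r(g+\epsilon\Theta_r)>-\infty$. Since $\pi$ is feasible,
\begin{equation}\label{up}
\ell_r(g+\epsilon\Theta_r)\le\pi(g)+\epsilon\,\pi(\Theta_\infty).
\end{equation}
For $L_r$ as in the statement, these two estimates show that $L_r(\Theta_r)$ is bounded. Lemma \ref{conv} then gives $L_r(f)\to\pi(f)$ for all $f$.

Now choose $L_r$ within $1/r$ of optimality. For $r\geq k$ we have $L_r(\Theta_r)\geq L_r(\Theta_k)$. Therefore $\liminf_r\ell_r(g+\epsilon\Theta_r)\geq\pi(g+\epsilon\Theta_k)$ for every $k$. Let $k\to\infty$ and compare with \eqref{up}.
\end{proof}

Theorem \ref{th4} gives convergent {\it approximations} of the stationary moments. To obtain certified {\it bounds} from it one needs a number $T\geq\pi(\Theta_\infty)$, which may come from a nonpolynomial Lyapunov function. Then $\ell_r(g+\epsilon\Theta_r)-\epsilon T$ is a lower bound on $\pi(g)$, and its limit is within $\epsilon T$ of $\pi(g)$. Theorems \ref{th1}, \ref{th2} and \ref{th3} show that some information beyond the moment equations and positivity is necessary.

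We do not know whether the unperturbed hierarchy converges for all weakly reversible networks, or for all gradient diffusions with additive noise, that satisfy Assumption \ref{A}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{ext}}\label{pfext}

(i) We first establish the following claim.

\medskip
{\it Let $\mu\in\cP$ vanish on $K_j$, and let $\eta>0$. Then there is $\nu\in\cP$ with $\Vert\nu\Vert_j\le\eta$ such that $\mu+\nu$ vanishes on $K_{j+1}$.}
\medskip

In the finite-dimensional dual space of $K_{j+1}$, consider the convex set
\[Z:=\{\nu|_{K_{j+1}}:\ \nu\in\cP,\ \Vert\nu\Vert_j\le\eta\}.\]
Suppose that $-\mu|_{K_{j+1}}\notin Z$. By separation there is a nonzero $h\in K_{j+1}$ with $\nu(h)\le-\mu(h)$ for all these $\nu$. Taking for $\nu$ the point mass of weight $\eta\,w(x)^{-j}$ at $x$, we get
\begin{equation}\label{sep}
\eta\,h(x)/w(x)^j\le-\mu(h),\qquad x\in E.
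\end{equation}
So $h\in K_j$ by \eqref{Km}, and hence $\mu(h)=0$. But then \eqref{sep} says that $h\le0$ on $E$, contrary to Proposition \ref{sign}(a). This proves the claim.

Now let $\mu$ be as in (i). Applying the claim repeatedly, we find $\nu_m,\nu_{m+1},\dots$ in $\cP$ such that $\Vert\nu_j\Vert_j\le2^{-j-1}\eta$ and $\mu+\nu_m+\dots+\nu_j$ vanishes on $K_{j+1}$. For $j\geq k$ we have $\Vert\nu_j\Vert_k\le\Vert\nu_j\Vert_j$. So the series
\[\mu_\infty:=\mu+\sum_{j\geq m}\nu_j\]
converges in every norm $\Vert\cdot\Vert_k$. Thus $\mu_\infty\in\cP$, and $\mu_\infty$ vanishes on $\bigcup_jK_j=\cR$. Also $\Vert\mu_\infty-\mu\Vert_m\le\eta$ and $1\le\mu_\infty(1)\le1+\eta$. The measure $\mu'=\mu_\infty/\mu_\infty(1)$ therefore lies in $\M$, and
\[\Vert\mu'-\mu\Vert_m\le\eta\,(1+\Vert\mu\Vert_m).\]
As $\eta$ is arbitrary, (i) follows.

(ii) Let $g\notin\R+\cR$ and $m=\deg g$. The polynomials embed in $L^1(\pi)$, and $g$ lies outside the finite-dimensional subspace $\R+K_m$. So there is a measurable $\varphi$ with $|\varphi|\le1$ such that $\pi(\varphi h)=0$ for $h\in\R+K_m$, while $\pi(\varphi g)>0$. The probability measures $(1\pm\varphi)\pi$ vanish on $K_m$ and give $g$ the averages $\pi(g)\pm\pi(\varphi g)$. Apply (i) to both.

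(iii) The inequality $\le$ follows by integration. For the converse, we may assume that $\gamma:=\sup_{\mu\in\M}\mu(g)$ is finite. Let $m=\deg g$. By (i), $\mu(g)\le\gamma$ for every probability measure $\mu\in\cP$ that vanishes on $K_m$. Hence $(0,\gamma)$ is not an interior point of the convex set
\[\{(\mu|_{K_m},y):\ \mu\in\cP,\ \mu(1)=1,\ y\le\mu(g)\}.\]
Separation gives a nonzero pair $(h,t)\in K_m\times\R$ with $\mu(h)+ty\le t\gamma$ on this set. Letting $y\to-\infty$ shows that $t\geq0$. Taking point masses shows that $h+tg\le t\gamma$ on $E$. Proposition \ref{sign}(a) excludes $t=0$, and we divide by $t$. \qed

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

The generator is
\[\A=\partial_p^2-(1+\xi)p\,\partial_p+(p^2-1)\,\partial_\xi.\]

{\it The stationary law.} For $V=1+p^2+\xi^2$ we have $\A V=2-2p^2-2\xi\le3V$. So the process is nonexplosive by Theorem \ref{mt}(a). Let $\pi$ be the standard Gaussian law. The operator $\partial_p^2-p\,\partial_p$ is symmetric in $L^2(\pi)$. The remaining vector field $(-\xi p,\,p^2-1)$, multiplied by the density of $\pi$, is divergence free. By Theorem \ref{ech}, $\pi$ is stationary.

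If $Y$ denotes the drift field, then $[\partial_p,[\partial_p,Y]]=2\partial_\xi$. By Theorem \ref{hor}, the transition semigroup $P_t$ has continuous densities and is strong Feller. Suppose that $P_t\one_B=\one_B$ holds $\pi$-almost everywhere. Then the continuous function $P_t\one_B$ takes only the values $0$ and $1$, so it is constant. Thus $\pi$ is ergodic. Every stationary law has a density, so it is absolutely continuous with respect to $\pi$, and hence equals $\pi$. Assumption \ref{A} holds.

{\it The degree bound.} We show that
\begin{equation}\label{deg1}
\A f\le Cw^m\ \mbox{ on }\R^2\quad\Longrightarrow\quad\deg f\le m+1.
\end{equation}
Suppose instead that $D=\deg f\geq m+2$. The polynomial $\A f$ has degree at most $D+1$, and its component of that degree is $p\,(p\,\partial_\xi-\xi\,\partial_p)f_D$. By Proposition \ref{sign}(b), this component is nonpositive. This means that $f_D$ is nonincreasing along each of the two unit semicircles that run from $(p,\xi)=(0,-1)$ to $(0,1)$.

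Write $f_D(0,\xi)=\kappa\,\xi^D$. On the axis $p=0$,
\[\A f(0,\xi)=-\kappa D\,\xi^{D-1}+O(|\xi|^{D-2}),\qquad\xi\to\pm\infty.\]
Since $D-1>m$, either $\kappa=0$, or $D$ is odd and $\kappa>0$. The second alternative gives $f_D(0,-1)<f_D(0,1)$, which contradicts monotonicity. So $f_D$ vanishes at both ends of each semicircle. By monotonicity $f_D=0$, a contradiction. This proves \eqref{deg1}, and Theorem \ref{ext} applies.

{\it The second moment.} Suppose that $\xi^2+\A f\le\gamma$ on $\R^2$. Then \eqref{deg1} with $m=0$ shows that $f$ is affine. So $\A f(0,\xi)$ is constant, which is absurd. By Theorem \ref{ext}(iii), $\sup_{\mu\in\M}\mu(\xi^2)=+\infty$. \qed

\subsection{Proof of Theorem \ref{th2}}\label{pf2}

Let $\cL=\Delta-x\cdot\nabla$ and $\V=v\cdot\nabla$. The generators of \eqref{add} and \eqref{rev} are $\cL+\V$ and $\cL+\V^2$. We write $\A$ for either of them.

{\it The stationary law.} Put $U=\frac12|x|^2-\log H$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Then $v=H\,\nabla^\perp U$, so that
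\[\V U=0,\qquad e^{-|x|^2/2}\,v=-\nabla^\perp e^{-U}.\]
The last field is divergence free. So, on smooth compactly supported functions, $\V$ is skew-symmetric in $L^2(\pi)$ for the standard Gaussian law $\pi$. It follows that $\cL+\V^2$ is symmetric, and that $\pi(\A\varphi)=0$ for all such functions $\varphi$.

The function $U$ tends to infinity, and $\cL\log H$ is bounded. Hence
\[\A U=\cL U\le C-|x|^2\le C-U.\]
By Theorem \ref{mt}, applied to $U$ plus a constant, the process is nonexplosive and exponentially ergodic, with a unique stationary law. By Theorem \ref{ech}, this law is $\pi$.

{\it The leading forms.} Let $f$ be a polynomial of degree $k\geq1$. We claim that
\begin{equation}\label{lead}
\deg\V f\geq\max(k+2N-2,\,2N),\ \mbox{ and the leading form of $\V f$ takes both signs.}
\end{equation}
Write $\partial_\theta=x_1\partial_2-x_2\partial_1$ for the angular derivative. Then
\[\V=H_0\,\partial_\theta+B+\partial_\theta,\qquad B:=(\partial_2H_0)\,\partial_1-(\partial_1H_0)\,\partial_2.\]
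The three summands are homogeneous of degrees $2N$, $2N-2$ and $0$. As $2N-2>0$, the components of $\V f$ of degrees $k+2N$, $k+2N-1$ and $k+2N-2$ are
\[H_0\,\partial_\theta f_k,\qquad H_0\,\partial_\theta f_{k-1},\qquad H_0\,\partial_\theta f_{k-2}+Bf_k.\]
The derivative of a nonconstant periodic function takes both signs. So \eqref{lead} holds if one of the first two components is nonzero.

Otherwise $k\geq2$ is even and $f_k=\kappa|x|^k$ with $\kappa\neq0$. Since $B|x|^k=k|x|^{k-2}\partial_\theta H_0$, the third component restricts on the unit circle to
\begin{equation}\label{third}
H_0\,\partial_\theta f_{k-2}+\kappa k\,\partial_\theta H_0=H_0\,\partial_\theta\big(f_{k-2}+\kappa k\log H_0\big).
\end{equation}
This function is not identically zero. Indeed, if $\partial_\theta f_{k-2}=0$, this is because $\partial_\theta H_0\neq0$. If $\partial_\theta f_{k-2}\neq0$, then $\partial_\theta f_{k-2}$ is a trigonometric polynomial of positive degree, and $H_0\,\partial_\theta f_{k-2}$ has larger trigonometric degree than $\partial_\theta H_0$. The right side of \eqref{third} now shows that the function takes both signs. This proves \eqref{lead}.

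Let $h$ be the leading form of $\V f$. It is not constant on the circle, so the leading form of $\V^2f$ is $H_0\,\partial_\theta h$, which again takes both signs. Finally $\deg\cL f\le k<\deg\V f$. For both generators we conclude that every nonzero element of $\cR$ has degree at least $2N$ and a leading form that takes both signs. By Proposition \ref{sign}(b),
\[K_m\subset\R[x]_m\ \mbox{ for all }m,\qquad K_{2N-1}=\{0\}.\]

{\it Conclusion.} Theorem \ref{ext} gives complete failure. Its part (i) shows that every compactly supported probability measure is a $\Vert\cdot\Vert_{2N-1}$-limit of elements of $\M$. A general $\nu$ is handled by truncation. Taking point masses for $\nu$ and using \eqref{chain} gives the last assertion. \qed

\subsection{Proof of Theorem \ref{th3}}\label{pf3}

Write $s=a+b+c$. Only the three inflows increase $s$. So
\begin{equation}\label{pois}
s(X_t)\le s(X_0)+\Pi_t,
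\end{equation}
where $\Pi$ is a Poisson process of rate $3$. In particular the chain is nonexplosive, and Dynkin's formula holds for all polynomials.

Every state can be reached from $0$ by inflows. Conversely, from any state one can add a $\mathsf B$, convert every $\mathsf A$ to $\mathsf B$, add a $\mathsf C$, convert every $\mathsf B$ to $\mathsf C$, and remove every $\mathsf C$. So the chain is irreducible.

\medskip
{\it Step 1: a nonpolynomial Lyapunov function.} Define
\[\phi:=\sum_{j=1}^a\frac1j+\one_{\{b=0\}}-\frac{4c}{c+1}\,\one_{\{a=0\}},\qquad U:=s+8\phi+32.\]
Then $s\le U\le C(1+s)$, the jumps of $U$ are bounded, and $\A s=3-\delta c$. Put
\[\tau:=\frac{4bc}{(c+1)(c+2)},\qquad\Lambda:=1+c+b\,\one_{\{a\geq1\}}+\tau\,\one_{\{a=0\}}.\]
We estimate $\A U$ in three cases.

Suppose that $a\geq1$. The three conversions in \eqref{net} contribute to $\A\phi$ at most $-b$, $c$ and $c$, respectively. The inflows contribute at most $\frac12-\one_{\{b=0\}}$, and the outflow contributes nothing. Hence
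\[\A U\le7-8\max(b,1)-(\delta-16)c\le-\max(b,1)-c\le-\Lambda/2.\]

Suppose that $a=c=0$. Only the inflows are active. They change $\phi$ by $1$, by at most $0$, and by $-2$, respectively. Hence $\A U\le-5$, while $\Lambda=1$.

Suppose that $a=0$ and $c\geq1$. The conversion $\mathsf B+\mathsf C\to2\mathsf C$ contributes at most $c-\tau$ to $\A\phi$. The inflows contribute at most $5$, and the outflow contributes $4\delta/(c+1)\le2\delta$. Hence $\A U\le C-\Lambda$. On this set of states, $\Lambda\to\infty$ as $s\to\infty$.

Thus $\A U\le-\Lambda/2$ outside a finite set. The same list of jumps shows that
\[\sum_j\lambda_j\,|\nabla_{z_j}U|\le C\Lambda\qquad\mbox{on }\N^3.\]
Use $e^y-1\le y+y^2$ for $|y|\le1$. For small $\epsilon>0$, the function $V=e^{\epsilon U}$ then satisfies, outside a finite set,
\[\A V\le(-\epsilon/2+C\epsilon^2)\,\Lambda V\le-\epsilon V/4.\]
By Theorem \ref{mt}(b), the chain is exponentially ergodic and $\pi(e^{\epsilon s})<\infty$. So Assumption \ref{A} holds.

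\medskip
In Steps 2 to 4 we fix $m\in\N$ and a polynomial $f$ such that
\begin{equation}\label{hyp}
\A f\le C(1+s)^m\qquad\mbox{on }\N^3.
\end{equation}

\medskip
{\it Step 2: a lower bound on $f$.} Dynkin's formula, \eqref{pois} and \eqref{hyp} give
\[f(x)\geq\mathbb E_xf(X_t)-Ct\,(1+s(x)+t)^m.\]
By Theorem \ref{mt}(b), $|\mathbb E_xf(X_t)|\le C+C\,V(x)e^{-\omega t}$ for some $\omega>0$. Choose $t=\epsilon U(x)/\omega$, which is at most $C(1+s(x))$. We obtain
\begin{equation}\label{low}
f\geq-C(1+s)^{m+1}\qquad\mbox{on }\N^3.
\end{equation}

\medskip
{\it Step 3: the restrictions of $f$ to the three coordinate planes have degree at most $m+1$.} Let $k$ be the largest of these three degrees, and suppose that $k\geq m+2$. On each plane, $f$ equals $f_k$ plus terms of lower degree. Let $\Gamma$ be the boundary of the triangle with vertices $e_1,e_2,e_3$. The form $f_k$ is not identically zero on $\Gamma$, and it is nonnegative there by \eqref{low}.

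On the plane $c=0$, the only jump that leaves the plane is the inflow of $\mathsf C$. Its contribution $f(a,b,1)-f(a,b,0)$ is at least $-C(1+s)^k$, by \eqref{low}. Therefore
\[\A f(a,b,0)\geq ab\,(\partial_b-\partial_a)f_k(a,b,0)-C(1+s)^k,\qquad (a,b)\in\N^2.\]
The first term on the right is a form of degree $k+1$. By \eqref{hyp} it is nonpositive on $\R_+^2$. So $f_k$ is nonincreasing along the segment from $e_1$ to $e_2$.

The same argument applies on the planes $a=0$ and $b=0$. There the outflow stays in the plane and contributes $O((1+s)^k)$. So $f_k$ is also nonincreasing from $e_2$ to $e_3$, and from $e_3$ to $e_1$. Since $\Gamma$ is a closed loop, $f_k$ is a constant $\kappa>0$ on $\Gamma$. Hence $f_k=\kappa s^k$ on each coordinate plane.

At $(a,0,0)$ only the inflows are active, and each of them stays within a coordinate plane containing that point. Hence
\[\A f(a,0,0)=3k\kappa\,a^{k-1}+O(a^{k-2}),\qquad a\to\infty.\]
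Since $k-1>m$, this contradicts \eqref{hyp}.

\medskip
{\it Step 4: $\deg f\le m+3$.} Suppose that $D=\deg f\geq m+4$. By \eqref{low}, $f_D\geq0$ on $\R^3_+$. By Step 3, $f_D$ vanishes on the coordinate planes. So, with $P=abc$, we can write
\[f_D=P^ju,\qquad j\geq1,\]
where the form $u$ is nonnegative on $\R^3_+$ and is not divisible by $P$.

Let $\sum_{\rm cyc}$ denote summation over the cyclic permutations of $(a,b,c)$, and put
\[F:=\sum_{\rm cyc}ab\,(\partial_b-\partial_a),\qquad
G:=\frac12\sum_{\rm cyc}ab\,(\partial_b-\partial_a)^2-\delta c\,\partial_c.\]
The polynomial $\A f$ has degree at most $D+1$. Its components of degrees $D+1$ and $D$ are $Ff_D$ and $Ff_{D-1}+Gf_D$.

The vector field $F=(a(c-b),\,b(a-c),\,c(b-a))$ is divergence free, and $Fs=FP=0$. So for every polynomial $h$ and every smooth compactly supported function $\chi$ on $(0,\infty)^2$,
\begin{equation}\label{avg}
\int_{\R^3_+}\chi(s,P)\,Fh\,dx=0.
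\end{equation}
By Proposition \ref{sign}(b), $Ff_D\le0$ on $\R^3_+$. Then \eqref{avg} forces $Ff_D=0$. A second use of Proposition \ref{sign}(b) gives $Ff_{D-1}+Gf_D\le0$ on $\R^3_+$. By \eqref{avg},
\begin{equation}\label{avg2}
\int_{\R^3_+}\chi(s,P)\,Gf_D\,dx\le0\qquad\mbox{whenever }\chi\geq0.
\end{equation}
Moreover $Fu=0$, so $u$ is constant along each side of $\Gamma$, and hence on $\Gamma$. This constant is positive, because $u\geq0$ and $P$ does not divide $u$.

Suppose that $j=1$. Then $f(a,b,1)-f(a,b,0)$ has leading form $ab\,u(a,b,0)$, of degree $D-1\geq m+3$. By Step 3, the other terms of $\A f(a,b,0)$ have degree at most $m+2$. This contradicts \eqref{hyp} along $a=b\to\infty$.

Suppose that $j\geq2$. With $\partial=\partial_b-\partial_a$ we have $\partial P=c(a-b)$ and $\partial^2P=-2c$. Therefore
\[ab\,\partial^2(P^ju)=P^j\Big(j(j-1)\frac{(a-b)^2}{ab}\,u-2ju+2j(a-b)\,\partial u+ab\,\partial^2u\Big).\]
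Also $c\,\partial_c(P^ju)=P^j(ju+c\,\partial_cu)$. So, on the part of the open orthant where $1\le s\le2$,
\[Gf_D=P^j\Big(\frac{j(j-1)}2\,u\sum_{\rm cyc}\frac{(a-b)^2}{ab}+O(1)\Big).\]
Let $P\to0$ in this region. The smallest coordinate tends to $0$, while the largest is at least $1/3$. So the cyclic sum tends to infinity, and $u$ stays above a positive constant. Hence there is $\eta>0$ such that $Gf_D>0$ wherever $1\le s\le2$ and $0<P<\eta$. This contradicts \eqref{avg2}.

\medskip
{\it Step 5: conclusion.} By Step 4, every $K_m$ is finite-dimensional, and Theorem \ref{ext} gives complete failure. Suppose that $a+\A f\le\gamma$ on $\N^3$. Then \eqref{hyp} holds with $m=0$. By Step 3, $f$ is affine on each coordinate plane. So $\A f(a,0,0)$ is constant, which is absurd. By Theorem \ref{ext}(iii), $\sup_{\mu\in\M}\mu(a)=+\infty$. The same argument at the states $(0,b,0)$ treats $b$. \qed

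\subsection{Proof of Lemma \ref{conv}}\label{pfconv}

By Lemma \ref{diag}, the values of $L_r$ on each monomial are bounded as $r\to\infty$. So it suffices to show that every pointwise limit $L$ of a subsequence is integration against $\pi$.

Such an $L$ satisfies $L(1)=1$, vanishes on $\cR$, and is nonnegative on every $Q_r$. Also $L(x_i^{2k})\le M(2k)!R^{2k}$. By Theorem \ref{nuss}, $L$ is represented by a probability measure $\mu$ on $\R^n$. Summing the moment bounds shows that $\mu$ has an exponential moment.

If $E=\N^n$, let $q$ be one of the polynomials $x_i$ or $(x_i-j)(x_i-j-1)$. Then $\mu(qh^2)\geq0$ for all polynomials $h$. The measure $(1+q^2)\mu$ has an exponential moment, so polynomials are dense in its $L^2$ space. Hence $\int_Bq\,d\mu\geq0$ for every Borel set $B$, and $q\geq0$ almost everywhere. Thus $\mu$ is carried by $E$.

The function $\Psi(\zeta)=\int\A(e^{{\rm i}\zeta\cdot x})\,d\mu$ is holomorphic in a neighbourhood of $\R^n$. Its Taylor coefficients at $0$ are values of $L$ on $\cR$, up to constant factors. So $\Psi=0$ on $\R^n$. By Fourier inversion, $\mu(\A\varphi)=0$ for all smooth compactly supported $\varphi$. By Theorem \ref{ech}, $\mu$ is stationary, and so $\mu=\pi$. \qed

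\section{Appendix}

\subsection{Markov processes}

In this subsection the process is a diffusion or a reaction network, as in \S\ref{notation}.

\begin{theorem}[Meyn and Tweedie \cite{mt}]\label{mt}
Let $V\geq1$ tend to infinity on $E$, and let $V$ be of class $C^2$ if $E=\R^n$.

{\rm (a)} If $\A V\le CV$, the process is nonexplosive.

{\rm (b)} Suppose that the process is an irreducible chain, or a diffusion with $\alpha$ positive definite everywhere. Suppose that $\A V\le C-\kappa V$ for some $\kappa>0$. Then there is a unique stationary law $\pi$, and $\pi(V)<\infty$. Moreover the process is exponentially ergodic: there are $C',\omega>0$ such that
\[|\mathbb E_x\varphi(X_t)-\pi(\varphi)|\le C'\,V(x)\,e^{-\omega t}\qquad\mbox{whenever }|\varphi|\le V.\]
\end{theorem}

\begin{theorem}[Echeverr\'ia; see {\cite[Ch.~4, Theorem 9.17]{ek}}]\label{ech}
Let the process be nonexplosive. If a probability measure $\mu$ on $E$ satisfies $\mu(\A\varphi)=0$ for all smooth compactly supported $\varphi$, then $\mu$ is stationary.
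\end{theorem}

The cited theorem produces a stationary solution of the martingale problem. That problem is well posed for our processes when they are nonexplosive.

\begin{theorem}[H\"ormander's theorem; see \cite{ik}]\label{hor}
Consider a nonexplosive diffusion. Suppose that its noise fields, together with their iterated brackets with the noise and Stratonovich drift fields, span $\R^n$ at every point. Then it has smooth transition densities for $t>0$, and in particular it is strong Feller.
\end{theorem}

\subsection{Moment sequences}

\begin{lemma}[Lasserre \cite{las1}]\label{diag}
Let $L$ be a linear functional on $\R[x]_{2d}$ that is nonnegative on squares. Then every monomial $h$ of degree at most $2d$ satisfies
\[|L(h)|\le\max\{L(x_i^{2k}):\ 1\le i\le n,\ 0\le k\le d\}.\]
\end{lemma}

\begin{theorem}[Nussbaum \cite{nussbaum}]\label{nuss}
Let $L$ be a linear functional on $\R[x]$ that is nonnegative on squares. If $\sum_{k\geq1}L(x_i^{2k})^{-1/2k}=\infty$ for every $i$, then $L$ is represented by a positive measure on $\R^n$.
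\end{theorem}

\end{document}
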